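\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\TT}{\mathscr T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}
\newcommand{\dom}{\boldsymbol d}
\newcommand{\inv}{^{-1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Groupoid algebras with nilpotent isotropy]{Diagonal-preserving isomorphisms of groupoid algebras with nilpotent isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg showed that a Hausdorff ample groupoid is determined by its algebra and diagonal subalgebra if the group rings of its interior isotropy groups have only trivial units. We extend this theorem to a large class of non-abelian isotropy groups whose group rings have non-trivial units. Over $\Z$, it suffices that each interior isotropy group $H$ be locally nilpotent and that, for every prime $p$, the term $\gamma_p(H)$ of its lower central series have no element of order $p$. In particular, $p$-groups of class less than $p$ are allowed. This bound on the class is best possible over $\Z_{(p)}$ and $\Z_p$. Over $\Z$, reconstruction fails for general finite $p$-groups, but it holds for all finite nilpotent groups if the groupoid is minimal and second countable.
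\end{abstract}

\maketitle

\section{Introduction}

The algebra $R\G$ of an ample groupoid $\G$ contains a commutative diagonal subalgebra $D(\G)$. The reconstruction problem, which has its origin in Renault's work on Cartan subalgebras~\cite{Renault}, asks when the pair $(R\G,D(\G))$ determines $\G$. For groups this is the isomorphism problem for group rings, so Hertweck's counterexample~\cite{Hertweck} shows that some condition on the isotropy is needed even for $R=\Z$.

Building on~\cite{ABHS,CR}, Steinberg~\cite[Theorem~5.7]{St} proved reconstruction over any indecomposable ring $R$ for graded Hausdorff groupoids such that $RH_x$ has no non-trivial units for a dense set of objects $x$. Here $H_x$ is the fiber of the interior of the isotropy bundle of the identity component. His method has since been adapted to semigroups and non-commutative coefficients~\cite{BC} and to twists~\cite{Twisted}, again under conditions of trivial-unit type. The recent papers~\cite{BJK,BCLN} work instead with a distinguished semigroup inside the algebra.

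Having only trivial units is a severe restriction. By Higman's theorem~\cite{Higman}, the only finite groups of odd order with this property over $\Z$ are the elementary abelian $3$-groups. On the other hand, Roggenkamp and Scott~\cite{RS} proved that every finite nilpotent group is determined by its integral group ring. It is therefore natural to ask whether nilpotent isotropy suffices for groupoids.

Our main result, Theorem~\ref{t:main}, requires trivial units only modulo a bundle of torsion subgroups, whose $p$-parts must meet $\gamma_p(H_x)$ trivially. It reduces to Steinberg's theorem when this bundle is trivial. Like his theorem, it applies to graded ring isomorphisms and puts conditions on only one of the two groupoids. Over $\Z$ it covers all locally nilpotent groups $H$ such that $\gamma_p(H)$ has no element of order $p$ for any prime $p$. Examples are $p$-groups of class less than $p$, and nilpotent groups of class $c$ with no elements of prime order at most $c$. No finiteness or countability is assumed.

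We then show that the restriction on the class cannot be dropped. For each prime $p$, reconstruction over $\Z_{(p)}$ or $\Z_p$ holds for all groupoids whose interior isotropy groups are $p$-groups of class at most $c$ \emph{if and only if} $c<p$ (Corollary~\ref{c:sharp}). Moreover, there are non-isomorphic groupoids whose interior isotropy groups are finite $p$-groups and whose algebras are diagonally isomorphic over $\Z$, and hence over every commutative ring (Theorem~\ref{t:counter}). So the theorem of Roggenkamp and Scott does not extend to groupoids. In these examples the order of $H_x$ jumps. When it is locally constant and the unit space is $\sigma$-compact, we prove reconstruction over $\Z$ for all finite nilpotent isotropy (Theorem~\ref{t:constant}). We have not determined the least class at which reconstruction fails over $\Z$ itself.

In the presence of non-trivial units, a diagonal-preserving isomorphism need not send arrows to multiples of arrows. Our main idea is to correct it, modulo a power of an augmentation ideal, by the exponential of a derivation. A normalization of this derivation forces it to be continuous. The use of an equivariant retraction onto the Lie elements comes from the proof by Campos, Petersen, Robert-Nicoud and Wierstra~\cite{CPRW} that a nilpotent Lie algebra of characteristic zero is determined by its enveloping algebra. The first order step goes back to Higman and Whitcomb~\cite{Higman,Whitcomb}. For groups, the same bound on the class appears in Tuzzolo's recent solution of the modular isomorphism problem for finite groups of exponent $p$ and class less than $p$~\cite{Tuzzolo}. Our counterexamples use locally conjugate complements that are not conjugate, a phenomenon found by Losey and Stonehewer~\cite{LS}. The passage from local to global units by reduced norms is a standard device in integral representation theory.

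After a section of preliminaries, we compare two groupoid bases of a truncated groupoid algebra. This is followed by the proof of the main theorem, and then by the case of isotropy of locally constant order. The last section contains the counterexamples.

\section{Preliminaries}

Coefficient rings are commutative with unit. We write $\Z_{(p)}$ for the localization of $\Z$ at $p$ and $\Z_p$ for the $p$-adic integers.

\subsection{Groupoids}
We follow~\cite{St} for ample groupoids, their algebras and gradings by a group $G$. The unit space is denoted by $X$ and is always Hausdorff. We write $\HH$ for the interior of the isotropy bundle of the identity component $\G_1$, and call its fibers $H_x$ the \emph{interior isotropy groups}. A \emph{local section} is a continuous map $y\mapsto\alpha(y)$ from an open subset of $X$ to $\G$ with $\dom(\alpha(y))=y$. Local sections that agree at $x$ agree near $x$. If $\G$ is Hausdorff, then local sections that differ at $x$ differ near $x$.

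If $\Gamma$ is a discrete groupoid, then $k\Gamma$ has the arrows as a basis, and the \emph{augmentation} $\varepsilon\colon k\Gamma\to k$ is the sum of the coefficients. A \emph{normal subgroup bundle} $K$ is a family of subgroups $K_x$ of the isotropy groups that is invariant under conjugation by arrows. We write $I(K)$ for the kernel of $k\Gamma\to k[\Gamma/K]$.

\subsection{Group rings}
The following form of Berman's theorem will be needed.

\begin{Lemma}\label{l:berman}
Let $R$ be an integral domain of characteristic zero and $L$ a group such that $RL$ has no idempotents other than $0$ and $1$. Then every central unit of $RL$ of finite order and augmentation $1$ belongs to $L$.
\end{Lemma}
\begin{proof}
Over an algebraically closed field containing $R$, such a unit is a linear combination of central idempotents. The support of a central idempotent generates a finite normal subgroup~\cite[Theorem~4.3.8]{Passman}, so the unit lies in $RB$ with $B\leq L$ finite. No prime divisor $q$ of $|B|$ is invertible in $R$, since otherwise a subgroup of order $q$ would give an idempotent. Under this condition, the central units of finite order in $RB$ are trivial by the theorem of Berman, Higman and Saksonov~\cite{Saksonov}.
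\end{proof}

\subsection{Nilpotent groups}
We index the lower central series so that $\gamma_1(H)=H$. A nilpotent group is \emph{$p$-local} if it has unique $q$-th roots for all primes $q\neq p$. Each nilpotent group has a universal homomorphism to a $p$-local nilpotent group. This localization is an exact functor, every element of the localization has a power prime to $p$ in the image of the group, and a torsion group localizes to its Sylow $p$-subgroup~\cite{HMR}. By the Lazard correspondence, the Baker--Campbell--Hausdorff formula identifies $p$-local groups of class less than $p$ with Lie algebras over $\Z_{(p)}$ of class less than $p$~\cite[Chapter~10]{Khukhro}.

\section{Truncated groupoid algebras}\label{s:trunc}

Fix $c\geq1$ and a ring $k$ in which $c!$ is invertible. Let $\Gamma$ be a discrete groupoid with a normal subgroup bundle $H$, and put $I=I(H)$. We call $A=k\Gamma/I^{c+1}$ the \emph{truncated algebra} of $(\Gamma,H)$. It is graded by $\Gamma/H$. The component of the identity at $x$ is $A_x=kH_x/I(H_x)^{c+1}$, and the component of $\alpha\colon x\to y$ is $\alpha A_x=A_y\alpha$. We keep the letter $I$ for the corresponding ideals of $A$ and $A_x$, and often omit the subscript $x$.

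\subsection{The logarithmic projection}
In $A_x$, the series $\exp$ and $\log$ are inverse bijections between $I$ and $1+I$. Let $\h_x$ be the $k$-span of $\log H_x$. Then $I^n$ is spanned by the products of at least $n$ elements of $\h_x$, and $\h_x$ maps onto $I/I^2$. The map in the next lemma is a truncation of the first Eulerian idempotent, cf.~\cite{Reutenauer}.

\begin{Lemma}\label{l:lambda}
There is a linear projection $\lambda\colon A_x\to\h_x$ with $\lambda(h)=\log h$ for $h\in H_x$. Moreover, the following hold.
\begin{enumerate}
\item If $\xi_1,\dots,\xi_n\in\h_x$, then $\lambda(\xi_1\cdots\xi_n)=\sum_{\sigma\in S_n}e_\sigma\xi_{\sigma(1)}\cdots\xi_{\sigma(n)}$, where $e_\sigma\in\Z[1/c!]$ depends only on $\sigma$ and $c$.
\item $\h_x$ is a Lie algebra, $\wh H_x=\exp\h_x$ is a group, and $\lambda=\log$ on $\wh H_x$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $A^{[j]}=k[H_x^j]/I(H_x^j)^{c+1}$. The diagonal map induces an algebra homomorphism $\Delta_j\colon A_x\to A^{[j]}$, and multiplication induces a linear map $A^{[j]}\to A_x$. Their composite $\Psi_j$ sends $h$ to $h^j$. Write
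\[\sum_{i=1}^c(-1)^{i-1}(t-1)^i/i=\sum_{j=0}^c b_jt^j\]
and put $\lambda=\sum b_j\Psi_j$. Then $\lambda(h)=\log h$, so $\lambda$ has image $\h_x$.

Each $\xi\in\h_x$ is primitive, meaning that $\Delta_j\xi$ is the sum of the $j$ copies of $\xi$ for all $j$. This gives (1). Conversely, a primitive element is fixed by $\lambda$, as $\sum jb_j=1$. So $\lambda$ is a projection and $\h_x$ is the Lie algebra of primitive elements. Each $a\in\exp\h_x$ satisfies $\Delta_ja=a\otimes\cdots\otimes a$ for all $j$. Conversely, if $a\in1+I$ satisfies these equations, then $\log a=\lambda(a)\in\h_x$. This proves (2).
\end{proof}

Thus $\wh\Gamma=\wh H\Gamma$ is a groupoid inside $A$. Conjugation by $\wh\Gamma$ preserves $\h$ and commutes with $\lambda$. Since $\ad(\log h)$ is the logarithm of conjugation by $h$, an $H_x$-invariant submodule of $A_x$ is invariant under $\ad\h_x$ and under $\wh H_x$.

By (1), $\lambda$ preserves each $I^n$, and it induces the identity on $I/I^2$. So $\m=I\cap\ker\lambda$ is contained in $I^2$. By (2), we have for $t\in I^n$ that
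\begin{equation}\label{e:lead}
1+t\in\wh H+I^{n+1}\quad\text{implies}\quad t\equiv\lambda(t)\pmod{I^{n+1}}.
\end{equation}

\subsection{Transverse derivations}
Call a $k$-linear derivation $\delta$ of $A$ \emph{transverse} if $\delta(\alpha)\in\m\alpha$ for all $\alpha\in\Gamma$. Then $\delta$ preserves the grading, $\delta A\subseteq I^2$ and $\delta I^n\subseteq I^{n+1}$. Hence $\exp\delta$ is an automorphism of $A$ with logarithm $\delta$.

The elements $\alpha\in\wh\Gamma$ with $\delta(\alpha)\in\m\alpha$ form a subgroupoid. For $\xi\in\h$ we have
\[\delta(\exp\xi)\exp(-\xi)=\sum_{i=0}^{c-1}\frac{(\ad\xi)^i}{(i+1)!}\,\delta(\xi),\]
and the operator on the right is unipotent and preserves $\m$. So $\exp\xi$ lies in this subgroupoid if and only if $\delta(\xi)\in\m$, which is a linear condition on $\xi$. It follows that $\delta\h\subseteq\m$ and that $\delta(\alpha)\in\m\alpha$ for all $\alpha\in\wh\Gamma$.

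\begin{Lemma}\label{l:point}
If $\delta$ is transverse and both $\alpha$ and $\exp(\delta)\alpha$ lie in $\wh\Gamma$, then they are equal.
\end{Lemma}
\begin{proof}
Put $t=\delta(\alpha)\alpha\inv\in\m$. If $t\in I^n$, then $(\exp(\delta)\alpha)\alpha\inv\equiv1+t$ modulo $I^{n+1}$, and so $t\in I^{n+1}$ by~\eqref{e:lead}. Thus $t=0$.
\end{proof}

A \emph{Hopf ideal} will mean an ideal of $A$ generated by a $\Gamma$-invariant family of submodules $\kk_x\subseteq\h_x$. It is graded, and its component in $A_x$ is $\kk_xA_x$. For example, a normal subgroup bundle $K\subseteq H$ gives the Hopf ideal $I(K)$, which is generated by $\log K$.

\begin{Lemma}\label{l:hopf}
Let $\delta$ be transverse and let $J,J'$ be Hopf ideals with $\exp(\delta)J'=J$. Then $J=J'$, and so $\delta J\subseteq J$.
\end{Lemma}
\begin{proof}
We work in $A_x$, where $J=\kk A_x$ and $J'=\kk'A_x$. Assume that $J+I^n=J'+I^n$, as is the case for $n=1$. This ideal is preserved by $\exp\delta$ and hence by $\delta$. Therefore, $\delta$ also preserves
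\[P=IJ+JI+I^{n+1}.\]
Now $J$ is spanned by the products of elements of $\h$ with a factor in $\kk$, and $IJ+JI$ is spanned by those of length at least two. So $\lambda$ preserves $J$ and $P$ by Lemma~\ref{l:lambda}(1).

Let $\xi\in\kk'$. Then $\delta\xi\in J+I^n=\kk+P+I^n$. As $1-\lambda$ kills $\kk$ and fixes $\delta\xi$, we get $\delta\xi\in P+I^n$. Hence $\delta^j\xi\in P$ for $j\geq2$, and so
\[\xi+\delta\xi\in\exp(\delta)\xi+P\subseteq J+I^{n+1}.\]
Applying $\lambda$ gives $\xi\in J+I^{n+1}$. By symmetry, $J+I^{n+1}=J'+I^{n+1}$, and the lemma follows by induction.
\end{proof}

For the rest of this subsection, let $(\Gamma',H')$ be a second pair whose truncated algebra has been identified with $A$ so that identity arrows, homogeneous components and augmentations correspond. Then $I'=I$. Primes will denote the objects built from $\Gamma'$, but transversality will refer to $\Gamma$. Each element of $\h$ is congruent modulo $I^2$ to an element of $\h'$, so Lemma~\ref{l:lambda}(1) gives
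\begin{equation}\label{e:same}
\lambda(t)\equiv\lambda'(t)\pmod{I^{n+1}}\qquad(t\in I^n).
\end{equation}

\begin{Thm}\label{t:exp}
There is a transverse derivation $\delta$ with $\exp(\delta)\wh\Gamma=\wh\Gamma'$.
\end{Thm}
\begin{proof}
Let $F$ be the free groupoid on the arrows of $\Gamma$ and $M$ the kernel of $F\to\Gamma/H$. Let $B$ be the truncated algebra of $(F,M)$ and $\mathfrak f$ the span of $\log M$. The natural surjection $\rho\colon B\to A$ commutes with $\lambda$, and its kernel is a Hopf ideal. Any choice of values in $\m s$ on the free generators $s$ extends to a transverse derivation of $B$.

We claim that, for each $n\geq2$, there are a transverse derivation $\partial$ of $B$ and elements $s'\in\wh\Gamma'$ with
\[\rho(\exp(\partial)s)\equiv s'\pmod{I^n}\]
for all generators $s$. For $n=2$ we can take $\partial=0$, because $\wh H'$ maps onto $1+I/I^2$. Given the claim for $n$, write $\rho(\exp(\partial)s)=(1+t_s)s'$ with $t_s\in I^n$. Lift $\lambda(t_s)-t_s$ to an element $z_s\in\m\cap I^n$ of $B$, and define $\partial_1$ by $\partial_1(s)=z_ss$. Then $\partial_1B\subseteq I^n$ and $\partial_1I^2\subseteq I^{n+1}$. Modulo $I^{n+1}$ we therefore have, using~\eqref{e:same},
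\[\rho(\exp(\partial+\partial_1)s)\equiv\rho(\exp(\partial)s+z_ss)\equiv(1+\lambda(t_s))s'\equiv\exp(\lambda'(t_s))s'.\]
This proves the claim.

Take $n=c+1$ and put $\rho'=\rho\circ\exp\partial$. This is a graded surjection with $\rho'(F)\subseteq\wh\Gamma'$. Lemma~\ref{l:lambda}(2) gives $\rho'\lambda=\lambda'\rho'$. Hence $\rho'(\mathfrak f)=\h'$ and $\rho'(\wh F)=\wh\Gamma'$.

Let $J'$ be the Hopf ideal generated by $\kk=\mathfrak f\cap\ker\rho'$. We show that $J'=\ker\rho'$. The kernel $\exp\kk$ of $\wh F\to\wh\Gamma'$ is trivial modulo $J'$. So lifting arrows of $\Gamma'$ to $\wh F$ defines an algebra homomorphism $A\to B/J'$ that splits $\rho'$. Its image contains the image of $\mathfrak f$ and an invertible element of each degree. It is therefore onto, whence $J'=\ker\rho'$.

Since $\exp(\partial)\ker\rho'=\ker\rho$, Lemma~\ref{l:hopf} shows that $\partial$ induces a transverse derivation $\delta$ of $A$. Then $\exp(\delta)\wh\Gamma=\exp(\delta)\rho(\wh F)=\rho'(\wh F)=\wh\Gamma'$.
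\end{proof}

\begin{Cor}\label{c:quot}
Let $\delta$ be as in Theorem~\ref{t:exp}, and let $K\subseteq H$ and $K'\subseteq H'$ be normal subgroup bundles giving the same ideal $J=I(K)=I(K')$ of $A$. If $\alpha'\in\Gamma'$ is congruent to $\alpha\in\Gamma$ modulo $J$, then so is $\exp(-\delta)\alpha'$.
\end{Cor}
\begin{proof}
The span of $\log K'$ is $\wh\Gamma'$-invariant, so $\exp(-\delta)$ carries it to a $\Gamma$-invariant part of $\h$. Thus $\exp(-\delta)J$ is a Hopf ideal, and $\delta J\subseteq J$ by Lemma~\ref{l:hopf}. Now apply Lemma~\ref{l:point} to the image of $\exp(-\delta)\alpha'$ in $A/J$, which is the truncated algebra of $(\Gamma/K,H/K)$.
\end{proof}

\subsection{Torsion subgroups}
We now take $k=\Z_p$ and $c=p-1$. Elements of finite order prime to $p$ then have trivial image in $\wh H$.

\begin{Prop}\label{p:torsion}
Let $H$ be a group and $K$ a locally nilpotent torsion normal subgroup whose Sylow $p$-subgroup $K_p$ meets $\gamma_p(H)$ trivially. Then $K_p$ maps isomorphically onto the kernel of $\wh H\to\wh{H/K}$.
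\end{Prop}
\begin{proof}
First take $k=\Z_{(p)}$. Let $L$ be the $p$-localization of $H/\gamma_p(H)$ and $\mathfrak l$ its Lie algebra, which is spanned by the logarithms of elements of $H$. The group $\wh H$ is $p$-local of class less than $p$ with Lie algebra $\h$. So there is a surjection $\mathfrak l\to\h$ with $\log h\mapsto\log h$.

The linear map $kH\to\mathfrak l$ given by $h\mapsto\log h$ kills $I^p$. Indeed, it sends $(h_1-1)\cdots(h_p-1)$ to the sum of those terms of the Baker--Campbell--Hausdorff series for $h_1\cdots h_p$ that involve all $p$ variables, and these vanish in $\mathfrak l$. It thus induces an inverse to $\mathfrak l\to\h$. Hence $\wh H=L$, and the proposition for $\Z_{(p)}$ follows from exactness of localization.

Replacing $\Z_{(p)}$ by $\Z_p$ tensors the Lie algebras with the flat module $\Z_p$. This does not change the kernel $\log K_p$, which is a torsion module.
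\end{proof}

\section{Reconstructing the groupoid}

In this section $R$ is indecomposable, $\G$ and $\G'$ are $G$-graded ample groupoids, and $\G$ is Hausdorff. Their underlying discrete groupoids are denoted by $\Gamma$ and $\Gamma'$.

\subsection{Passing to the discrete groupoids}

\begin{Prop}\label{p:discrete}
Suppose that $\Phi\colon R\G'\to R\G$ is a diagonal-preserving graded ring isomorphism. Then $\G'$ is Hausdorff. Moreover, we can identify the two unit spaces, and the $R$-algebras $R\Gamma'$ and $R\Gamma$, so that the following hold.
\begin{enumerate}
\item Identity arrows, degrees and augmentations correspond, and each $R[\alpha'H'_x]$ equals some $R[\alpha H_x]$.
\item Each local section of $\G'$ is locally of the form $\sum r_i\alpha_i(y)$, where $r_i\in R$ and the $\alpha_i$ are local sections of $\G$ with the $\alpha_i(y)$ in a single coset of $H_y$.
\end{enumerate}
\end{Prop}
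\begin{proof}
The idempotents of each diagonal are the characteristic functions of compact open sets. By Stone duality, we may identify the unit spaces so that $\Phi(\chi_U)=\chi_U$ for compact open $U\subseteq X$. For $f$ in either algebra, let $N(f)$ be the union of those $U$ with $f\chi_U=0$. This set is closed when $f\in R\G$, and hence also when $f\in R\G'$. If $\G'$ were not Hausdorff, there would be an arrow $\alpha'\notin X$ in the closure of $X$~\cite[Proposition~A.1]{St}. For a compact local bisection $V$ containing $\alpha'$, the set $N(\chi_V-\chi_{\dom(V)})$ would contain $V\cap X$ but not its limit point $\dom(\alpha')$. So $\G'$ is Hausdorff.

A function $f$ vanishes on the arrows from $x$ to $y$ exactly when $\chi_Vf\chi_U=0$ for some compact open neighborhoods $U$ of $x$ and $V$ of $y$. Hence $\Phi$ induces an additive bijection $\varphi\colon R\Gamma'\to R\Gamma$ preserving domains, ranges and degrees. If $V$ is a compact local bisection containing $\alpha'$ and $r\in R$, then $\varphi(r\alpha')$ is the restriction of $\Phi(r\chi_V)$ to the arrows with domain $\dom(\alpha')$. The convolution formula shows that $\varphi$ is multiplicative.

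It also follows that, for a local section $\alpha'$, we have locally $\varphi(\alpha'(y))=\sum r_i\alpha_i(y)$, where the $r_i$ are non-zero and the $\alpha_i$ are local sections that are distinct at each point. All the $\alpha_i(y)$ have the range and degree of $\alpha'(y)$. So $\alpha_i\inv\alpha_j$ is a local section of the isotropy bundle of $\G_1$, and hence takes values in $\HH$. Likewise, the $\alpha_i$ take values in $\HH$ if $\alpha'$ takes values in $\HH'$.

Since $\Phi$ preserves the diagonal, $\varphi(r1_x)=\sigma_x(r)1_x$ for an automorphism $\sigma_x$ of $R$. The previous paragraph, applied to $\varphi$ and $\varphi\inv$, now shows that $\varphi$ maps each $R[\alpha'H'_x]$ onto some $R[\alpha H_x]$. Each $\varphi(\alpha')$ is invertible, so its augmentation is a unit, and $\sigma_x=\sigma_y$ whenever $\alpha'\colon x\to y$. Therefore the elements $\varepsilon(\varphi(\alpha'))\inv\varphi(\alpha')$ form an $R$-basis of $R\Gamma$ that multiplies in the same way as $\Gamma'$. This gives the required identification.
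\end{proof}

\subsection{Continuity}
Make the identifications of Proposition~\ref{p:discrete}, and let $k$ be an $R$-algebra in which $c!$ is invertible. Then $(\Gamma,\HH)$ and $(\Gamma',\HH')$ have the same truncated algebra $A$ over $k$. Let $\delta$ be as in Theorem~\ref{t:exp}.

Call a map from an open subset of $X$ to $A$ \emph{regular} if it is locally of the form $\sum r_i\alpha_i(y)$, where $r_i\in k$ and the $\alpha_i$ are local sections of $\G$ with the $\alpha_i(y)$ in a single coset of $H_y$. Local sections of $\G'$ are regular. Regularity is preserved by products, by sums in a given degree and by $\lambda$. As $\HH$ is open, cosets that agree at a point agree nearby. A relation in $k\Gamma$ involves only finitely many arrows, so we have the following principle.
\begin{itemize}
\item[$(\ast)$] If $a$ is regular and $a(x)\in I^n$, then near $x$ the map $a$ is a linear combination of maps $\alpha(h_1-1)\cdots(h_n-1)$, where $\alpha$ is a local section of $\G$ and the $h_i$ are local sections of $\HH$.
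\end{itemize}
In particular, regular maps of the same degree that agree at $x$ agree near $x$.

\begin{Prop}\label{p:regular}
If $a$ is regular, then so is $\delta a$.
\end{Prop}
\begin{proof}
We show by induction that $\delta a$ is \emph{regular modulo $I^n$}, that is, locally congruent to a regular map, for all regular $a$. This is clear for $n=2$. Assume it for some $n\geq2$. If $b$ is regular with values in $I^2$, then $(\ast)$ and the Leibniz rule show that $\delta b$ is regular modulo $I^{n+1}$. Since $\delta A\subseteq I^2$ and $\delta I^n\subseteq I^{n+1}$, it follows that $\delta^ja$ is regular modulo $I^{n+1}$ for all $j\geq2$ and all regular $a$.

It remains to treat $\delta\alpha$ for a local section $\alpha$ of $\G$ near a point $x$. Choose a regular map $z$ with values in $\m$ such that $\delta\alpha(x)=\alpha(x)z(x)$, and define $t$ by $\delta\alpha=\alpha(z+t)$. Then $t$ takes values in $\m$, is regular modulo $I^n$ and vanishes at $x$. By $(\ast)$ it takes values in $I^n$ near $x$.

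The map $\exp(\delta)\alpha-\alpha t$ is regular modulo $I^{n+1}$, and its value at $x$ lies in $\wh\Gamma'$. Extend this value to a regular map
\[w=\alpha'\exp\Big(\sum r_i\log h_i'\Big)\]
into $\wh\Gamma'$, using local sections $\alpha'$ of $\G'$ and $h'_i$ of $\HH'$. By $(\ast)$, near $x$ we have
\[\exp(\delta)\alpha\equiv w+\alpha t\equiv w(1+t)\pmod{I^{n+1}}.\]
Both $\exp(\delta)\alpha$ and $w$ take values in $\wh\Gamma'$. So~\eqref{e:lead} and~\eqref{e:same} give $t\equiv\lambda'(t)\equiv\lambda(t)=0$ modulo $I^{n+1}$. Thus $\delta\alpha\equiv\alpha z$, which completes the induction.
\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{t:main}
Let $R$ be an indecomposable commutative ring, and let $\G$ and $\G'$ be $G$-graded ample groupoids with $\G$ Hausdorff. Suppose that $\G$ has an open normal subgroup bundle $\TT\subseteq\HH$ whose fibers $T_x$ are locally nilpotent torsion groups, such that for all $x\in X$:
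\begin{enumerate}
\item[(a)] $R[H_x/T_x]$ has no non-trivial units;
\item[(b)] if $T_x$ has an element of prime order $p$, then $R$ embeds in $\Z_p$ and $T_x\cap\gamma_p(H_x)$ has no element of order $p$.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item $\G$ and $\G'$ are isomorphic as graded topological groupoids.
\item Some graded $R$-algebra isomorphism $R\G'\to R\G$ carries $D(\G')$ onto $D(\G)$.
\item Some graded ring isomorphism $R\G'\to R\G$ carries $D(\G')$ onto $D(\G)$.
\end{enumerate}
\end{Thm}
\begin{proof}
Only the implication from (3) to (1) needs proof. Make the identifications of Proposition~\ref{p:discrete} and put $J=I(\TT)\subseteq R\Gamma$. By (a), each $\alpha'\in\Gamma'$ is congruent modulo $J$ to an arrow of $\Gamma$. This defines a functor $\pi\colon\Gamma'\to\Gamma/\TT$, which is onto because $\Gamma'$ spans $R\Gamma$. Its kernel $T'$ is contained in $\HH'$, and $I(T')=J$.

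Let $\Pi$ be the set of primes occurring as orders of elements of $\TT$. For $p\in\Pi$, embed $R$ in $\Z_p$ and apply Theorem~\ref{t:exp} with $k=\Z_p$ and $c=p-1$. Write $A_p$, $\wh\Gamma_p$ and $\delta_p$ for the resulting objects. We obtain a functor
\[\psi_p=\exp(-\delta_p)\colon\Gamma'\longrightarrow\wh\Gamma_p.\]

\emph{Construction of $\psi\colon\Gamma'\to\Gamma$.} Let $\alpha'$ and $\alpha$ be local sections of $\G'$ and $\G$ with $\alpha'(x)\equiv\alpha(x)$ modulo $J$. Since $\TT$ is open, near $x$ we can write
\[\alpha'-\alpha=\sum r_i\beta_i(t_i-1),\]
where the $\beta_i$ are local sections of $\G$ and the $t_i$ are local sections of $\TT$ with $t_i^n=1$ for some fixed $n$. If $p\nmid n$, then $t_i=1$ in $A_p$. So by Lemma~\ref{l:point} there is a neighborhood of $x$ on which
\begin{equation}\label{e:uniform}
\pi(\alpha'(y))=\alpha(y)T_y\quad\text{and}\quad\psi_p(\alpha'(y))=\alpha(y)\ \text{ for all }p\in\Pi\text{ with }p\nmid n.
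\end{equation}

By Corollary~\ref{c:quot} and Proposition~\ref{p:torsion}, for each $p\in\Pi$ we have $\psi_p(\alpha'(x))=\alpha(x)t_p$ for a unique $p$-element $t_p\in T_x$. Almost all $t_p$ are trivial by~\eqref{e:uniform}. As $T_x$ is the direct sum of its Sylow subgroups, we may put
\[\psi(\alpha'(x))=\alpha(x)\prod_pt_p.\]
This is the unique arrow with image $\pi(\alpha'(x))$ in $\Gamma/\TT$ and image $\psi_p(\alpha'(x))$ in $\wh\Gamma_p$ for every $p\in\Pi$. Hence $\psi$ is a well-defined functor. It fixes $X$ and preserves degrees.

\emph{Continuity.} Choose $\alpha$ above so that $\alpha(x)=\psi(\alpha'(x))$. For each of the finitely many $p\in\Pi$ dividing $n$, the map $\psi_p\alpha'$ is regular by Proposition~\ref{p:regular}. It agrees with $\alpha$ at $x$, and hence near $x$. Together with~\eqref{e:uniform}, this gives $\psi\alpha'=\alpha$ near $x$. So $\psi$ is a local homeomorphism.

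\emph{Bijectivity.} As $\psi$ induces an isomorphism $\Gamma'/T'\to\Gamma/\TT$, it suffices to show that it maps $T'$ bijectively to $\TT$. If $\Pi$ is empty, then $J=0$ and both bundles are trivial. So assume that $\Pi$ is non-empty, whence $R$ is a domain of characteristic zero. We work over one object $x$ at a time and drop it from the notation.

Let $Z_i$ be the intersection of $T$ with the $i$-th term of the upper central series of $H$. The Sylow $p$-subgroup of $T$ meets $\gamma_p(H)$ trivially, so it lies in $Z_{p-1}$. Thus $T=\bigcup Z_i$.

We claim that $R[H/Z_i]$ has no idempotents other than $0$ and $1$. Suppose first that $e\neq0,1$ is an idempotent of $R[H/T]$. By (a), the unit $1-2e$ equals $rg$ with $r\in R$ and $1\neq g\in H/T$. Then $2$ is invertible in $R$, and $1+e$ is a non-trivial unit, a contradiction. It now suffices to show that $I(Z)RL$ has no non-zero idempotent when $Z$ is a central torsion subgroup of a group $L$ involving only primes in $\Pi$. We may take $Z$ to be finite and, by induction, of order $p\in\Pi$. Then $I(Z)^p\subseteq pRZ$, so such an idempotent lies in $\bigcap_jp^jRL=0$. This proves the claim.

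Next we construct normal subgroup bundles $Z'_i\subseteq T'$ with $I(Z_i')=I(Z_i)$, starting from $Z'_0=1$. Given $Z_i'$, we have $R[H'/Z_i']=R[H/Z_i]$. By Lemma~\ref{l:berman}, the central torsion subgroup $Z_{i+1}/Z_i$ of $H/Z_i$ is a subgroup of $H'/Z'_i$. Let $Z'_{i+1}$ be its preimage. These groups form a normal subgroup bundle, because an arrow of $\Gamma'$ conjugates central elements in the same way as an arrow of $\Gamma$ in the same homogeneous component. Clearly $I(Z'_{i+1})=I(Z_{i+1})$. Since $I(\bigcup Z'_i)=J=I(T')$, we have $T'=\bigcup Z_i'$.

Finally, let $z'\in Z'_{i+1}$ and $z\in Z_{i+1}$ be congruent modulo $I(Z_i)$. Then $\psi(z')=zt$ with $t\in T$. Corollary~\ref{c:quot} and Proposition~\ref{p:torsion}, applied with $K=Z_i$, show that each $p$-component of $t$ lies in $Z_i$. So $\psi$ induces a bijection $Z'_{i+1}/Z'_i\to Z_{i+1}/Z_i$ for every $i$. It therefore maps $T'$ bijectively to $T$.
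\end{proof}

\begin{Rmk}
If $\TT=X$, then (b) is vacuous and $R$ is any indecomposable ring. This case is~\cite[Theorems~5.7 and~A.4]{St}. The hypothesis there is stated for a dense set of objects, but it then holds at all objects. Indeed, a non-trivial unit of $RH_x$ extends along local sections to a non-trivial unit of $RH_y$ for all $y$ near $x$.
\end{Rmk}

\begin{Cor}\label{c:nilpotent}
Let $\G$ be a graded Hausdorff ample groupoid. Conditions \textup{(1)--(3)} of Theorem~\ref{t:main} are equivalent, for every graded ample groupoid $\G'$, in each of the following cases.
\begin{enumerate}
\item[(i)] $R=\Z$, each $H_x$ is locally nilpotent, and $\gamma_p(H_x)$ has no element of order $p$ for any prime $p$.
\item[(ii)] $R=\Z$ and there is $c\geq1$ such that, for a dense set of $x$, the group $H_x$ is nilpotent of class at most $c$ with no element of prime order at most $c$.
\item[(iii)] $R$ is a subring of $\Z_p$ and each $H_x$ is a $p$-group of class less than $p$.
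\end{enumerate}
\end{Cor}
\begin{proof}
In cases (i) and (iii), let $\TT$ be the set of torsion elements of $\HH$, which is an open normal subgroup bundle. Each $H_x/T_x$ is torsion-free and locally nilpotent, hence orderable. So its group ring over a domain has only trivial units~\cite{Passman}, and Theorem~\ref{t:main} applies. The condition on $H_x$ in (ii) fails on an open set, since $\G$ is Hausdorff. It thus holds everywhere, and (ii) is a special case of (i).
\end{proof}

\section{Isotropy of locally constant order}

If the interior isotropy groups are finite of locally constant order, then no bound on the class is needed. The new ingredient is a natural retraction of the central units onto the center.

\begin{Lemma}\label{l:center}
For each finite $p$-group $P$ there is a homomorphism $\omega$ from the group of central units of augmentation $1$ in $\Z_pP$ to $Z(P)$ that is the identity on $Z(P)$ and commutes with isomorphisms of groups.
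\end{Lemma}
\begin{proof}
If $N$ has index $p$ in $M\leq P$, then the norm $a\mapsto\prod_{g\in M/N}gag\inv$ is a homomorphism $Z(N)\to Z(M)$. For any $N\leq M$, define $t_N^M\colon Z(N)\to Z(M)$ by composing norms along a maximal chain of subgroups. This does not depend on the chain. Indeed, suppose that two chains pass through distinct maximal subgroups $M_1,M_2$ of $M$. By induction on $[M:N]$, we may route both through $M_1\cap M_2$, and from there both composites are the norm for $M/(M_1\cap M_2)$. Note that $t_N^M(a)=a^{[M:N]}$ if $a\in N\cap Z(M)$.

Let $\omega$ be the $\Z_p$-linear map from the center of $\Z_pP$ to $Z(P)$ that sends the class sum of $a$ to $t_{C_P(a)}^P(a)$. For $N\leq P$ and $a\in C=C_P(N)$, put $\Tr_N(a)=\sum_{g\in P/N}gag\inv$ and $M=N\langle a\rangle$. Since $a^{[M:N]}\in Z(N)\subseteq Z(NC)$, we have
\[\omega(\Tr_N(a))=t_{C_P(a)}^P(a)^{[C_P(a):N]}=t_M^P(a^{[M:N]})=t_{NC}^P(a^{[NC:N]}).\]
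The map $a\mapsto a^{[NC:N]}$ is the transfer from $C$ to its central subgroup $Z(N)$. Hence $a\mapsto\omega(\Tr_N(a))$ is a homomorphism on $C$.

Let $v,w$ be the sums of conjugacy classes $K,K'$. Let $(a,b)$ run over representatives of the $P$-orbits on $K\times K'$, and let $N$ be the stabilizer of $(a,b)$. Then
\[vw=\sum\Tr_N(ab),\qquad\varepsilon(w)v=\sum\Tr_N(a),\qquad\varepsilon(v)w=\sum\Tr_N(b).\]
So $\omega(vw)=\omega(v)^{\varepsilon(w)}\omega(w)^{\varepsilon(v)}$. By linearity this holds for all central $v,w$, which proves the lemma.
\end{proof}

We use two results of Roggenkamp and Scott~\cite{RS}. A finite nilpotent group is determined by its integral group ring. If $P$ is a finite $p$-group and $\Z_pP'=\Z_pP$ as augmented algebras, then $P'$ is conjugate to $P$ by a unit of $\Z_pP$.

\begin{Thm}\label{t:constant}
Let $R=\Z$ and let $\G$ be a graded Hausdorff ample groupoid with $\sigma$-compact unit space. Suppose that the groups $H_x$ are finite and nilpotent and that $|H_x|$ is locally constant. Then conditions \textup{(1)--(3)} of Theorem~\ref{t:main} are equivalent for every graded ample groupoid $\G'$.
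\end{Thm}
\begin{proof}
Assume (3) and apply Proposition~\ref{p:discrete}. Then $\Z H'_x=\Z H_x$, so $H_x'\cong H_x$. Local sections through the elements of $H_x$ give isomorphisms $H_x\cong H_y$ for $y$ near $x$, and the same holds for $\HH'$.

Fix a prime $p$. Let $\Gamma_p$ be the quotient of $\Gamma$ by the bundle of Hall $p'$-subgroups of $\HH$, and let $P_x$ be the image of $H_x$. Define $\Gamma_p'$ and $P'_x$ likewise. Both $\Z_pP_x$ and $\Z_pP'_x$ are the principal block of $\Z_pH_x$, so $\Z_p\Gamma_p=\Z_p\Gamma'_p$. Choose units $v_x\in\Z_pP_x$ of augmentation $1$ with $v_xP'_xv_x\inv=P_x$. A choice at $x$, extended along local sections, works near $x$. As $X$ is $\sigma$-compact, each open cover is refined by a partition into compact open sets. So we may assume that $y\mapsto v_y$ is locally a linear combination of local sections.

For $\alpha'\colon x\to y$ in $\Gamma'_p$, write
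\begin{equation}\label{e:central}
v_y\alpha'v_x\inv=\alpha w,
\end{equation}
where $\alpha\in\Gamma_p$ and $w\in\Z_pP_x$ is a unit of augmentation $1$. Then $w$ normalizes $P_x$. Following Coleman~\cite{Coleman}, let $h\in P_x$ act on $P_x$ by $g\mapsto hg(w\inv hw)\inv$. This action preserves the coefficients of $w$, so it has a fixed point $g$ because $\varepsilon(w)=1$. Then $g\inv w$ is central. Changing $\alpha$, we may therefore assume that $w$ is central.

Put $\psi_p(\alpha')=\alpha\,\omega(w)$. By Lemma~\ref{l:center}, this is independent of the factorization and defines a functor. It covers the identification $\Gamma'/\HH'=\Gamma/\HH$, and on $P'_x$ it is conjugation by $v_x$. So $\psi_p\colon\Gamma'_p\to\Gamma_p$ is an isomorphism. Now $\Gamma$ is the fiber product of the $\Gamma_p$ over $\Gamma/\HH$, and similarly for $\Gamma'$. Thus the $\psi_p$ combine to a graded isomorphism $\psi\colon\Gamma'\to\Gamma$.

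Only finitely many primes are involved near $x$. For each of them, \eqref{e:central} persists along local sections, with $w$ transported by the local isomorphisms of the groups $P_x$. Since $\omega$ commutes with isomorphisms, $\psi$ takes local sections to local sections. It is therefore a homeomorphism.
\end{proof}

The sets $\{x\mid|H_x|\geq n\}$ are open and invariant. So Theorem~\ref{t:constant} applies to every minimal second countable Hausdorff ample groupoid with finite nilpotent interior isotropy groups.

\section{Counterexamples}

All gradings in this section are trivial. We first reduce the construction of counterexamples to a problem about finite groups.

\begin{Prop}\label{p:gadget}
Let $B_1,B_2$ be non-conjugate complements to a normal subgroup $P$ of a finite group $L$. Then there are non-isomorphic Hausdorff ample groupoids $\G^1,\G^2$ with countable compact unit space, each of whose interior isotropy groups is $P$ or trivial, with the following property. If $uB_1u\inv=B_2$ for a unit $u\in RP$, then there is a diagonal-preserving $R$-algebra isomorphism $R\G^1\to R\G^2$.
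\end{Prop}
\begin{proof}
Let $Y$ be the one-point compactification of $(L/P)\times\mathbb N$, with extra point $\ast$ and the natural action of $L$. Let $\Z$ act by translation on $\overline\Z=\Z\cup\{\pm\infty\}$, and form the transformation groupoid
\[\mathscr K=(\Z\times L)\ltimes(\overline\Z\times Y).\]
Let $\G^i$ be the open subgroupoid consisting of all arrows over $\Z\times Y$, the arrows from $\Z\times B_1$ over $\{+\infty\}\times Y$, and the arrows from $\Z\times B_i$ over $\{-\infty\}\times Y$. An element of $\Z\times L$ fixes a non-empty open set pointwise if and only if it lies in $P$. So the interior isotropy of $\G^i$ is $P$ over $\Z\times Y$ and trivial elsewhere.

Given $u$, let $v\in R\mathscr K$ be $1$ over $[0,+\infty]\times Y$ and $u$ over $[-\infty,-1]\times Y$. This is a unit that centralizes the diagonal. Membership in $R\G^i$ is decided by the restrictions to the closed invariant sets $\{\pm\infty\}\times Y$, where $v$ restricts to $1$ and $u$. Hence $vR\G^1v\inv=R\G^2$.

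In either groupoid, $O=\Z\times\{\ast\}$ is the set of objects with isotropy group of order $|L|$. Its closure contains two further points $(\pm\infty,\ast)$. Extend the torsion elements of the isotropy groups at these two points to local sections. At nearby points of $O$, their values form subgroups of the isotropy groups. The subgroups arising from the two ends are conjugate by arrows of $\G^1$, but they are not conjugate in $\G^2$. Thus $\G^1\not\cong\G^2$.
\end{proof}

\subsection{Groups of class $p$}
Fix a prime $p$. Let $S$ be the alternating group of degree $\max(5,p)$ and $\Omega$ the disjoint union of the coset spaces of all its proper subgroups. Consider the free associative $\mathbb F_p$-algebra on variables $X_i$, $i\in\Omega$, modulo the monomials of length greater than $p$. The units $x_i=1+X_i$ generate a finite $p$-group $W$ of class at most $p$, on which $S$ acts. Let $d\colon W\to\Z/p\Z$ be the homomorphism with $d(x_i)=1$ for all $i$. It is given by the sum of the linear coefficients.

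\begin{Lemma}\label{l:fixed}
If $w\in W$ is fixed by $S$, then $d(w)=0$.
\end{Lemma}
\begin{proof}
On a given $S$-orbit in $\Omega$, the linear coefficients of $w$ have a constant value $a$. Since $S$ is simple of order divisible by $p$, some $s\in S$ of order $p$ has a cycle $i_1,\dots,i_p$ in this orbit. When the variables are made to commute, $w$ becomes a product of powers of the $x_i$, so the coefficient of $X_{i_1}\cdots X_{i_p}$ is $a^p$. This coefficient is also the sum of the coefficients in $w$ of $p!$ monomials that are permuted freely by $\langle s\rangle$. Hence $a^p=0$.
\end{proof}

Let $P=W\times\langle z\rangle$, where $z$ has order $p$ and is fixed by $S$. Let $\tau$ be the automorphism of $P$ that fixes $z$ and sends $w\in W$ to $wz^{-d(w)}$. Put $B=S\times\langle\tau\rangle$ and $L=P\rtimes B$. Then $w\tau w\inv=z^{d(w)}\tau$ in $L$.

Define $\eta\colon B\to\langle z\rangle$ by $\eta(s\tau^j)=z^j$ for $s\in S$. Then $B_\eta=\{\eta(b)b\mid b\in B\}$ is a second complement to $P$. Call a unit $u\in kP$ \emph{twisting} if $ubu\inv=\eta(b)b$ for all $b\in B$.

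\begin{Prop}\label{p:twist}
No element of $P$ is twisting, so $B$ and $B_\eta$ are not conjugate in $L$. There are twisting units $u_0\in\Z_{(p)}P$ and $u_q\in\Z_qP$ for every prime $q$.
\end{Prop}
\begin{proof}
An element $wz^j$ is twisting exactly when $S$ fixes $w$ and $d(w)=1$, which Lemma~\ref{l:fixed} excludes. Let $u_0$ be the sum of the $x_i$ over the cosets $i$ of a Sylow $p$-subgroup of $S$. Its augmentation is prime to $p$, so it is a unit of the local ring $\Z_{(p)}P$. It commutes with $S$ and satisfies $u_0\tau=z\tau u_0$, so it is twisting.

If $K\leq L$ is solvable, then its image $S'$ in $S$ is proper and so fixes some $i\in\Omega$. Put $B'=S'\times\langle\tau\rangle$. The group $PB'$ contains $K$ and is transitive on $L/B$ and on $L/B_\eta$, with point stabilizers $B'$ and $x_iB'x_i\inv$. So these two $L$-sets are isomorphic as $K$-sets. By Conlon's theorem~\cite[Proposition~3.1]{Sutherland}, two transitive $L$-sets have isomorphic permutation modules over $\Z_q$ if they are isomorphic on restriction to every subgroup with a normal $q$-subgroup and cyclic quotient. We thus have an isomorphism $\Z_q[L/B_\eta]\to\Z_q[L/B]$. Both modules are free of rank one over $\Z_qP$, so the coset $B_\eta$ maps to $u_qB$ for a unit $u_q$. Invariance of $u_qB$ under $B_\eta$ says that $u_q$ is twisting.
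\end{proof}

\subsection{Integral units}
Let $\widetilde P=P\wr\langle\sigma\rangle$, where $\sigma$ has order $p^3$. Let $B$ act diagonally on the base group and fix $\sigma$, and put $\widetilde L=\widetilde P\rtimes B$. For $a\in kP$, write $a^{(j)}$ for its copy in coordinate $j\in\Z/p^3\Z$, so that $\sigma a^{(j)}\sigma\inv=a^{(j+1)}$. For a set $E$ of coordinates, put
\[a^E=\prod_{j\in E}a^{(j)},\qquad B_E=\{\eta(b)^Eb\mid b\in B\}.\]
Each $B_E$ is a complement to $\widetilde P$, and $u^EB(u^E)\inv=B_E$ if $u$ is twisting.

\begin{Prop}\label{p:global}
Let $E=\{0,1\}$ and $E'=\{0,3\}$. Then $B_E$ and $B_{E'}$ are not conjugate in $\widetilde L$, but they are conjugate by a unit of $\Z\widetilde P$.
\end{Prop}
\begin{proof}
If they were conjugate in $\widetilde L$, then an element of the base group would conjugate $B_{E+i}$ to $B_{E'}$ for some $i$. As $p^3>4$, there is $j\in E'\setminus(E+i)$. The $j$-th coordinate of that element would be a twisting element of $P$, contradicting Proposition~\ref{p:twist}.

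Let $\Lambda=(\Z\widetilde P)^B$ be the ring of $B$-invariants. The algebra $\Q\Lambda$ is semisimple, since it is anti-isomorphic to the endomorphism algebra of $\Q[\widetilde L/B]$. We may take $u_q=u_0$ for almost all $q$. Then $a=(u_0\inv u_q)_q$ is a finite idele of $(\Q P)^B$, and
\[s=a^{E'}(a^E)\inv=\sigma^2a^{(1)}\sigma^{-2}(a^{(1)})\inv\]
is a finite idele of $\Q\Lambda$. Being a commutator, it has reduced norm $1$.

We claim that $s$ is trivial in every simple component of $\Q\Lambda$ that is a quaternion division algebra. Let $F$ be the center of such a component, and let $K_j$ be the $F$-subalgebra generated by the image of the $j$-th copy of $(\Q P)^B$. Then $K_0$ and $K_1$ are conjugate under $\sigma$ and commute elementwise. So they are equal, and they form a field of degree at most $2$ over $F$. Hence $\sigma^2$ centralizes $K_1$, which proves the claim.

In each of the other simple components, the elements of reduced norm $1$ are dense in the finite ideles of reduced norm $1$, by strong approximation~\cite[Theorem~7.12]{PR}. Since $a^E\big(\prod_q(\Z_q\Lambda)^\times\big)(a^E)\inv$ is an open subgroup of the finite ideles, there are $g\in(\Q\Lambda)^\times$ and $e=(e_q)\in\prod_q(\Z_q\Lambda)^\times$ with $s=ga^Ee(a^E)\inv$. That is, $a^{E'}=ga^Ee$. For every prime $q$, this says that
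\[v:=u_0^{E'}g\,(u_0^E)\inv=u_q^{E'}e_q\inv(u_q^E)\inv.\]
So $v\in\Q\widetilde P$ is a unit of $\Z_q\widetilde P$ for all $q$, and hence is a unit of $\Z\widetilde P$. As $g$ centralizes $B$, we have $vB_Ev\inv=B_{E'}$.
\end{proof}

Propositions~\ref{p:gadget}, \ref{p:twist} and~\ref{p:global} yield the following theorem.

\begin{Thm}\label{t:counter}
For every prime $p$, there are pairs of non-isomorphic second countable Hausdorff ample groupoids with compact unit space of each of the following kinds.
\begin{enumerate}
\item All interior isotropy groups are finite $p$-groups of class at most $p$, and there is a diagonal-preserving isomorphism of the algebras over $\Z_{(p)}$.
\item All interior isotropy groups are finite $p$-groups, and there is a diagonal-preserving isomorphism of the algebras over $\Z$, and hence over every commutative ring.
\end{enumerate}
\end{Thm}

Combining the first part with Corollary~\ref{c:nilpotent}(iii), we obtain the exact bound on the class.

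\begin{Cor}\label{c:sharp}
Let $R$ be $\Z_{(p)}$ or $\Z_p$, and let $c\geq1$. Then the following are equivalent.
\begin{enumerate}
\item Every Hausdorff ample groupoid whose interior isotropy groups are $p$-groups of class at most $c$ is determined by its $R$-algebra and diagonal subalgebra.
\item $c<p$.
\end{enumerate}
\end{Cor}

\end{document}
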